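\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ee}{\mathcal E}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Local Asymptotics and Universality\\ for Arbitrary AT Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the local behavior of the multiple orthogonal polynomials of an
arbitrary AT system, discrete or continuous, with any number of weights. One
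weight, which carries a positive fraction of the orthogonality conditions, is
assumed to be analytic. The others are subject only to the AT property. At every
point of the equilibrium zone the polynomials have cosine asymptotics, their
zeros are asymptotically equally spaced, and the Christoffel--Darboux kernel
tends to the sine kernel. The zone is open, and the limiting density of zeros is
real analytic on it. The results cover the multiple Meixner weights of both
kinds, for all parameters and multi-indices, in any analytic external field.
\end{abstract}

\section{Introduction}

Let $P_{\vec n}$ be the monic polynomial of degree $n=n_1+\dots+n_r$ defined by
\begin{equation}\label{orth}
\sum_{x\in X}P_{\vec n}(x)\,x^k\,w_l(x)=0,\qquad 0\le k<n_l,\quad l=1,\dots,r,
\end{equation}
where $X$ is a set of consecutive integers. For the systems of weights studied
here, points of $X$ separate the zeros. After the scaling $x=nt$, any limiting
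distribution $\lambda$ of the zeros therefore has a density $\rho\le1$. One
distinguishes the zone free from zeros ($\rho=0$), the saturation zone
($\rho=1$) and the equilibrium zone ($0<\rho<1$).

For $r=1$ the picture is well understood. Rakhmanov \cite{Ra} and Dragnev and
Saff \cite{DS} described $\lambda$ by a constrained equilibrium problem. Baik,
Kriecherbauer, McLaughlin and Miller \cite{BKMM} obtained, for a general class
of analytic weights, cosine asymptotics and the discrete sine kernel in the
equilibrium zone. For continuous weights see \cite{DKMVZ,Lu}.

For $r\ge2$ the basic discrete examples are the multiple Meixner polynomials of
\cite{ACV}. Aptekarev and Arves\'u \cite{AA}, whose paper is our starting point,
found their $n$th root asymptotics for $r=2$ and diagonal multi-indices. They
were guided by the expectation that weights with a common support behave like a
Nikishin system. They also observed that the type of the vector equilibrium
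problem changes with the parameters. Weak asymptotics for Nikishin pairs with a
discrete component were later obtained in \cite{ALM}.

As far as we know, all results beyond weak asymptotics use special information
on each of the weights. This information may be the Nikishin structure
\cite{Ap}, an explicit contour integral (see \cite{CZ} and its references), or a
spectral curve known well enough for a Riemann--Hilbert analysis \cite{BK,BDK}.
The survey \cite{Ku} describes the last approach, and \cite{MS} shows how
involved the curve is already for two exponential weights with a general
polynomial potential. For general systems, \'Swiderski and Van Assche \cite{SV}
studied the weak limit of the kernel on the diagonal.

We show that the local theory needs none of this information. It follows from
the AT property and the analyticity of a single weight.
Theorems~\ref{T1}, \ref{T2} and~\ref{T3} are our main results. They give, at
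every point $t$ of the equilibrium zone and for $x_n/n\to t$,
\begin{gather*}
P_{\vec n}(x_n+\zeta)=C_ne^{\kappa\zeta}\bigl(\cos(\pi\rho\zeta+\varphi_n)+o(1)\bigr),\\
K_{\vec n}(x_n+x,x_n+y)\to e^{\kappa(x-y)}\,\frac{\sin\pi\rho(x-y)}{\pi(x-y)},
\end{gather*}
together with the analyticity of $\rho=\rho(t)$. The proofs cover orthogonality
on an interval as well.

The rest of the introduction contains the definitions, the hypotheses and some
examples. In section~\ref{S2} we arrange the repeated differences of
$P_{\vec n}$ and the repeated sums of $w_1P_{\vec n}$ in one array. The AT
property forces a piecewise linear map built from this array to omit the value
zero, and we prove a rigidity property of such maps. In section~\ref{S3} we
deduce the three theorems.

Several tools come from other subjects. The piecewise linear maps are of the
kind known in dimer theory through T-graphs \cite{KS} and t-holomorphic
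functions \cite{CLR}. One step adapts the $\log\log$ estimate from the theory of
quasiregular maps \cite{Re}, and section~\ref{S33} uses complex characteristics
as in \cite{KO}. Aggarwal's theorem on local statistics of lozenge tilings
\cite{Ag} suggested that a rigidity statement should hold, although we use
neither that theorem nor its method.

\subsection{AT systems and multiple orthogonal polynomials (type II)}

In the \emph{discrete case}, $X$ is a finite or infinite set of consecutive
integers with counting measure. In the \emph{continuous case}, $X$ is an open
interval with Lebesgue measure, the weights are continuous, and the sum in
\eqref{orth} is an integral. In both cases $w_1,\dots,w_r$ are real functions
with absolutely convergent moments, and $w_1>0$.

Functions $q_1,\dots,q_m$ form a \emph{Chebyshev system} on a set with at least
$m$ points if $\det(q_i(x_k))$ is nonzero and of one sign for all
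$x_1<\dots<x_m$ in the set.

\begin{definition}
The weights form an AT system up to $\vec n$ if, for every $\vec m\le\vec n$, the
functions $x^kw_l(x)$, $0\le k<m_l$, $1\le l\le r$, form a Chebyshev system on
$X$. Their span is denoted by $\Ee_{\vec m}$.
\end{definition}

For such a system the moment matrix is invertible, so $P_{\vec n}$ exists and is
unique. So is the \emph{Christoffel--Darboux kernel} $K_{\vec n}(x,y)$, the
polynomial in $x$ of degree less than $n$ such that
\begin{equation}\label{repro}
\int_XK_{\vec n}(x,y)\,q(x)\,dx=q(y),\qquad q\in\Ee_{\vec n}.
\end{equation}
Here $dx$ is the measure on $X$. The determinants $\det(K_{\vec n}(x_i,x_k))$
are the correlation functions of the multiple orthogonal polynomial ensemble
\cite{Ku}.

\subsection{Scaling and the equilibrium zone}

Let $n=|\vec n|\to\infty$ along a sequence. The set $X$, the number $r$ and the
weights may depend on $n$. We fix an open interval $J$ and assume throughout:
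\begin{itemize}
\item[(A)] The weights form an AT system up to $\vec n$, and $n_1\ge\delta n$
for a fixed $\delta>0$.
\item[(B)] The set $X$ contains $nJ\cap\ZZ$ (in the continuous case, $nJ$), and
there $w_1(x)=\exp\{-nV_n(x/n)\}$. The functions $V_n$ are real on $J$ and
holomorphic in a fixed complex neighborhood of $J$, in which $V_n'\to V'$
locally uniformly.
\item[(C)] The measures $\frac1n\sum_{P_{\vec n}(x)=0}\delta_{x/n}$ converge
vaguely to a measure $\lambda$.
\end{itemize}
Condition (C) always holds along a subsequence. Put
$\widehat\lambda(z)=\int(z-t)^{-1}d\lambda(t)$.

\begin{definition}
The equilibrium zone $\Sigma$ is the set of $t\in J$ at which the finite limit
\[
\lim_{y\downarrow0}\widehat\lambda(t+iy)=\kappa(t)-i\pi\rho(t)
\]
exists, with $0<\rho(t)<1$ in the discrete case and $\rho(t)>0$ in the
continuous case.
\end{definition}

By Fatou's theorem, $\Sigma$ contains almost every point of $J$ at which the
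density of $\lambda$ satisfies these inequalities. It contains every such point
near which $\lambda$ has a H\"older continuous density. Nothing is assumed about
the number of bands or about their end points.

\subsection{Multiple Meixner weights and other examples}

The AT property survives multiplication of all the weights by one positive
function.

\begin{example}
Let $X=\{0,1,2,\dots\}$ and
\[
w_l(x)=e^{-nW(x/n)}\,\frac{(\beta)_x}{x!}\,c_l^x
\qquad\text{or}\qquad
w_l(x)=e^{-nW(x/n)}\,\frac{(\beta_l)_x}{x!}\,c^x,
\]
where the parameters are positive, the $c_l$ are distinct, and no two $\beta_l$
differ by an integer. Let $W$ be real analytic on $J\subset(0,\infty)$ and such
that the moments converge. These are AT systems \cite{ACV}, and each weight
satisfies (B). For fixed $r$ some $n_l$ is at least $n/r$, so after renumbering
the theorems apply to all multi-indices. For $W=0$ we get the multiple Meixner
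polynomials of the first and second kind, including all three regimes of
\cite{AA}.
\end{example}

\begin{example}
Nikishin systems of any order are AT systems \cite{FL}. After scaling, the
theorems apply if the first generating measure has a positive continuous density
inside its interval, analytic on $J$. The other generating measures need no
regularity.
\end{example}

\begin{example}
The weights $e^{-nW(x/n)+a_lx}$ on $\RR$, with distinct $a_l$, form an AT system.
They describe Hermitian random matrices with an external source \cite{Ku}. The
theorems apply to any real analytic $W$ for which the moments converge, provided
that one fixed eigenvalue $a_1$ of the source has multiplicity at least
$\delta n$.
\end{example}

\section{Sign changes and piecewise linear maps}\label{S2}

We fix $t_0\in\Sigma$ and points $x_n\in X$ with $x_n/n\to t_0$, and translate
the variable $x$ so that $x_n=0$. We write
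\[
\kappa=\kappa(t_0),\quad\rho=\rho(t_0),\quad\theta=\pi\rho,\quad
\gamma=\kappa+i\theta,\quad a=-V'(t_0).
\]
The upper half plane is $\HH$. Constants in estimates do not depend on $n$.

\subsection{Reduction to a finite lattice}

We replace $X$ by a finite set of consecutive points of $h\ZZ$, each of mass $h$.
In the discrete case $h=1$ and we only truncate. In the continuous case we
truncate and pass to Riemann sums, with $h=h_n\to0$ and $1/h\in\ZZ$. This
preserves the AT property. For each fixed $n$ the moments, and hence the
polynomials $P_{\vec n}$ and $K_{\vec n}(\cdot,0)$, are approximated as closely
as we wish. It is therefore enough to treat the finite lattices, with estimates
uniform in $h$. We may assume that $X$ has more than $n$ points: otherwise
$P_{\vec n}$ would vanish on $X$, which in the discrete case contradicts
$\rho<1$.

Raise the multi-index from $\vec0$ to $\vec n$ one unit at a time, exhausting the
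first component first. This gives Chebyshev spaces
$\Ee_1\subset\dots\subset\Ee_n=\Ee_{\vec n}$. Let $P_m$ be the monic polynomial
of degree $m$ orthogonal to $\Ee_m$, so that $P_n=P_{\vec n}$.

The functions $\widehat\lambda(t_0+\varepsilon\zeta)$ map $\HH$ to the lower half
plane. By Vitali's theorem they tend to $\bar\gamma$ locally uniformly as
$\varepsilon\downarrow0$. Hence, for any integers $L=L_n\to\infty$ such that
$L/n\to0$ slowly enough,
\begin{equation}\label{scale}
\frac{P_n'}{P_n}(L\zeta)\to\kappa-i\theta\qquad\text{locally uniformly in }\HH.
\end{equation}
By (B), for every fixed $C$,
\begin{equation}\label{wflat}
(\ln w_1)'(x)=a+o(1),\qquad x\in\CC,\quad|x|\le CL.
\end{equation}

The points $(x,j)\in h\ZZ\times\ZZ$ are called \emph{nodes}, and
$Q_R=[-R,R]^2$. We fix $0<\delta_1<\delta/4$ with
$[t_0-3\delta_1,t_0+3\delta_1]\subset J$ and consider only nodes in
$Q_{\delta_1n}$.

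\subsection{Differences and sums}

Let $DF(x)=(F(x+h)-F(x))/h$ and $D^{-1}F(x)=h\sum_{y<x}F(y)$. Put
$\omega_j(x)=e^{ax}$ for $j\ge0$ and $\omega_j=w_1$ for $j<0$. We study arrays
$u_j(x)$ which solve
\begin{equation}\label{E}
\omega_j\,u_{j+1}=D(\omega_j\,u_j).
\end{equation}
The \emph{upper array} of a polynomial $p$ is $u_j=e^{-ax}D^j(e^{ax}p)$, $j\ge0$.
The \emph{lower array} of a function $v$ on $X$ is $u_j=w_1^{-1}D^j(w_1v)$,
$j\le0$, where $w_1v$ is extended by zero.

\begin{definition}
A node $(x,j)$ is critical for a real array if the numbers
\[
-u_{j+1}(x-h),\qquad u_j(x),\qquad u_{j+1}(x)
\]
are all nonnegative or all nonpositive. It is strictly critical if, in addition,
none of them is zero.
\end{definition}

Thus $\omega_ju_j$ has a nonnegative local minimum or a nonpositive local maximum
at a critical node. This is the lattice form of Fourier's notion of a critical
point.

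Let $S^-(v)$ and $S^+(v)$ be the least and the greatest number of sign changes of
$v$ on $X$ when signs are assigned to its zero entries. We use the following
classical facts \cite{Ka}.
\begin{itemize}
\item $S^-$ is lower semicontinuous and $S^+$ is upper semicontinuous.
\item $S^+(p)\le\deg p$ for a polynomial $p\ne0$.
\item If $v\ne0$ is orthogonal to a Chebyshev system of $m$ functions, then
$S^-(v)\ge m$.
\item (Fekete's criterion.) Suppose that, for each $s\le m$, the determinants of
$q_1,\dots,q_s$ at $s$ \emph{consecutive} points are nonzero and of one sign.
Then $q_1,\dots,q_m$ is a Chebyshev system.
\end{itemize}

\begin{lemma}\label{Lsign}
{\rm(a)} Let $p$ be a real polynomial of degree at least $n/2$. If its upper
array has $\nu$ strictly critical nodes, then $S^-(p)+2\nu\le\deg p$. If it has a
critical node, then $S^-(p)+2\le\deg p$.

{\rm(b)} Let $v\ne0$ be real and orthogonal to $\Ee_m$, where $m\ge n-2$. If its
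lower array has $\nu$ strictly critical nodes with $j<0$, then
$S^-(v)\ge m+2\nu$. If it has a critical node with $j<0$, then $S^+(v)\ge m+2$.
\end{lemma}

\begin{proof}
Let $F\ne0$ be a sequence on $h\ZZ$ with finitely many sign changes, which tends
to zero at $e\in\{0,1,2\}$ of the two ends. Suppose that $F$ has $\nu$ points of
strict positive local minimum or strict negative local maximum. Counting sign
changes on $h\ZZ$, we have
\begin{equation}\label{rolle}
S^-(DF)\ge S^-(F)-1+e+2\nu .
\end{equation}
Indeed, split the lattice into $S^-(F)+1$ blocks of constant sign. A block which
contains $k$ of the $\nu$ points contains at least $2k+1$ turning points of $F$,
less one for each infinite end of the block at which $F$ does not tend to zero.

(a) Apply \eqref{rolle} to the rows $e^{ax}u_j$ in succession. If $a\ne0$, then
$e=1$ and $\deg u_j=\deg p$. If $a=0$, then $e=0$ and $\deg u_j=\deg p-j$. In
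both cases the first assertion follows.

(b) Let $k=\lfloor\delta_1n\rfloor$. Take a basis $q_1,\dots,q_m$ of $\Ee_m/w_1$
adapted to the chain of spaces, with $q_i=x^{i-1}$ for $i\le k$. The first $k$
moments of $w_1v$ vanish, so $F=D^{-k}(w_1v)$ is supported on $X$ without its
first $k$ points. Summation by parts shows that $F$ is orthogonal to
$(D^kq_i)(x-kh)$ for $k<i\le m$. At consecutive points the determinant of
$D^kq_{k+1},\dots,D^kq_s$ is a positive multiple of that of $q_1,\dots,q_s$. By
Fekete's criterion these $m-k$ functions form a Chebyshev system, so
$S^-(F)\ge m-k$. Now apply \eqref{rolle} $k$ times with $e=2$.

Finally, a critical node $(x,j)$ becomes strictly critical if we add
$\pm(2\varepsilon,\varepsilon,2\varepsilon)$ to $\omega_ju_j$ at $x-h,x,x+h$. For
small $\varepsilon$ this does not decrease $S^-$. Apply \eqref{rolle} to the
modified row, once in case (a) and $|j|$ times in case (b), and let
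$\varepsilon\to0$. The semicontinuity of $S^+$ gives the remaining assertions.
\end{proof}

\subsection{The map attached to a solution}

Put
\[
\mu(\eta)=\frac{e^{h(a+\gamma+\eta)}-1}{h},\qquad\mu=\mu(0),\qquad
\tau=\frac{\mu'(0)}{\mu}=h+\frac1\mu .
\]
Because $t_0\in\Sigma$, the number $\mu$ tends to a point of $\HH$, and
$\Im\tau$ stays negative and away from zero. Fix a closed disk in $\HH$ centered
at $\lim\mu$. A \emph{frame} is a complex solution $\phi$ of \eqref{E}, without
zeros, whose ratios $M_j=\phi_{j+1}/\phi_j$ lie in this disk. By \eqref{E},
\begin{equation}\label{hor}
\frac{\phi_j(x+h)}{\phi_j(x)}=\frac{\omega_j(x)}{\omega_j(x+h)}\,\bigl(1+hM_j(x)\bigr).
\end{equation}

\begin{lemma}\label{Lframe}
There are $\eta_0>0$ and, for large $n$, frames $\phi^\eta$ on $Q_{3L}$ which
depend continuously on the complex number $\eta$, $|\eta|\le\eta_0$, such that
$\phi^\eta_0(0)=1$ and, uniformly,
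\[
\frac{\phi^\eta_{j+1}(x)}{\phi^\eta_j(x)}=\mu(\eta)+o(1),\qquad
\frac{\phi^\eta_j(x+h)}{\phi^\eta_j(x)}=e^{h(\gamma+\eta+o(1))}.
\]
\end{lemma}

\begin{proof}
For $j\le0$ put
$\phi^\eta_j(x)=w_1(0)w_1(x)^{-1}e^{(a+\gamma+\eta)x}\mu(\eta)^j$, and define the
rows $j>0$ by \eqref{E}. For $j\ge0$ the ratios satisfy
\[
M_{j+1}=M_j+(h+1/M_j)\,DM_j .
\]
Let $e_j=M_j-\mu(\eta)$, and use the submultiplicative norms
$\|\sum b_kx^k\|_s=\sum|b_k|s^k$. By \eqref{wflat} and Cauchy's estimates,
$\|e_0\|_{CL}\to0$ for every $C$. As long as $\|e_j\|_s\le|\mu(\eta)|/2$, we have
$\|h+1/M_j\|_s\le C_0$ for a constant $C_0\ge1$. Since the norm is convex in $s$,
\[
\|e_{j+1}\|_s\le\|e_j\|_s+C_0\,\frac{\|e_j\|_{s+h}-\|e_j\|_s}{h}\le\|e_j\|_{s+C_0}.
\]
By induction $\|e_j\|_s\le\|e_0\|_{s+C_0j}=o(1)$ for $s,j=O(L)$. The second
relation follows from \eqref{hor}.
\end{proof}

Let $u$ be a real solution of \eqref{E} and $\phi$ a frame. Each node $A$ defines
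a line $\ell_A=\{q\in\CC:\Re(q\phi_A)=u_A\}$. Let $g(x,j)$ be the intersection of
the lines of $(x,j)$ and $(x,j+1)$. By \eqref{E} it lies on the line of $(x+h,j)$
too. Clearly
\[
|g(x,j)\phi_j(x)|\asymp|u_j(x)|+|u_{j+1}(x)|,
\]
and adding $\Re(c\phi)$ to $u$ adds the constant $c$ to $g$.

In the cell with lower left corner $(x,j)$ we call the other corners
\[
A=(x+h,j),\qquad B=(x,j+1),\qquad C=(x+h,j+1).
\]
We cut the cell along $AB$ and extend $g$ affinely to both halves. The upper
right half is mapped into the line $\ell_C$. The image of the lower left half is
a closed triangle $T=T(x,j)$. Put
\begin{equation}\label{defd}
d=u_C-\Re\bigl(g(x,j)\phi_C\bigr)
=\frac{h\,\omega_{j+1}(x)}{\omega_{j+1}(x+h)}
\Bigl(u_{j+2}(x)-\Re\bigl(g(x,j)\phi_{j+2}(x)\bigr)\Bigr).
\end{equation}
The images of the horizontal and vertical edges lie on $\ell_A$ and $\ell_B$, and
both end on $\ell_C$. Hence these two sides of $T$ are
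\begin{equation}\label{sides}
g(A)-g(x,j)=\frac{d}{i\phi_A\Im(\phi_C/\phi_A)},\qquad
g(B)-g(x,j)=\frac{d}{i\phi_B\Im(\phi_C/\phi_B)} .
\end{equation}

\begin{lemma}\label{Lmap}
{\rm(a)} If $d=0$, then $T$ is a point. Otherwise $g$ reverses the orientation of
the lower left half cell. The horizontal side, the vertical side and the area of
$T$ are comparable to $h\diam T$, $\diam T$ and $h(\diam T)^2$, respectively.

{\rm(b)} $T$ contains $0$ if and only if $A$ is critical.

{\rm(c)} Suppose that $u_j$ has no zero entries and $S$ sign changes on $[x,x']$.
Then the increment of $\arg(g\phi_j)$ along this part of the row is
$\pi S+\vartheta(x')-\vartheta(x)$, where
$\vartheta=\arctan\bigl(\Im(g\phi_j)/u_j\bigr)$.
\end{lemma}

\begin{proof}
By \eqref{hor}, the ratios $\phi_B/\phi_A$ and $\phi_C/\phi_A$ lie in a compact
subset of $\HH$, and $\Im(\phi_C/\phi_B)\asymp h$. So the quotient of the two
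sides in \eqref{sides} is $h$ times a number from a compact subset of $\HH$. This
proves (a).

The same facts show that $\phi_B=s\phi_A+s'\phi_C$ with $s,s'>0$. The three
affine functions
\[
s\bigl(u_A-\Re(q\phi_A)\bigr),\qquad-\bigl(u_B-\Re(q\phi_B)\bigr),\qquad
s'\bigl(u_C-\Re(q\phi_C)\bigr)
\]
of $q$ have the constant sum $s'd$. If $d\ne0$ they are proportional to the
barycentric coordinates in $T$. In all cases $q\in T$ exactly when they are all
nonnegative or all nonpositive. Taking $q=0$ gives (b).

For (c), pass from $x$ to $x+h$ in two moves. First keep $g$ fixed and turn
$\phi_j(x)$ to $\phi_A$, through an angle in $(0,\pi)$. The product crosses the
imaginary axis exactly when $u_j$ changes sign. Then move $g$ along $\ell_A$,
which does not change the real part of the product.
\end{proof}

Part (a) gives an \emph{argument principle}. For a rectangle $\mathcal R$ made of
cells and almost every $c$, the number of triangles from $\mathcal R$ which
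contain $c$ is minus the winding number of $g(\partial\mathcal R)$ about $c$. If
there are no critical nodes, $g$ has a continuous logarithm $f$, and the same
principle holds for $f$. We write $f(T)$ for the image under $f$ of the
corresponding half cell.

\subsection{Rigidity of solutions without critical nodes}

The next proposition turns information with error $e^{o(L)}$ on one row into
information with error $1+o(1)$.

\begin{proposition}\label{Prigid}
For each $n$ let $u$ be a real solution of \eqref{E} without critical nodes in
$Q_{2L}$. Let $g$ be its map in the frame $\phi=\phi^0$, and let $f=\ln g-c_n$
with constants $c_n\in\CC$. Assume that
\begin{itemize}
\item[\rm(i)] $\Im f(x,0)=o(L)$ uniformly for $|x|\le L$;
\item[\rm(ii)] $f(x,0)=o(L)$ uniformly on a set which contains a fixed positive
fraction of the lattice points of each of the intervals $[-L/2,-L/4]$ and
$[L/4,L/2]$.
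\end{itemize}
Then $g(z_n+z)/g(z_n)\to1$, uniformly for bounded $z$, for any nodes
$z_n=o(L)$.
\end{proposition}

\begin{proof}
By adding to $g$, for each $n$, a sufficiently small generic constant, we may
assume that $u$ has no zero entries.

\medskip\noindent
1) \emph{An area bound.} We first show that the total variation of $\Im f$ on
$\partial Q_L$ is $O(L)$. On any edge $\Im f$ is monotone and changes by less
than $\pi$. This settles the vertical sides. Together with (i) it gives
$\Im f=O(L)$ for $|x|\le L$, $|j|\le L+2$. By Lemma~\ref{Lmap}(c), each of these
rows has $O(L)$ sign changes.

Consider a horizontal edge which starts at $(x,j)$, $j=\pm L$, and use
\eqref{defd} and \eqref{sides}. If $|u_{j+2}(x)|\le|g(x,j)\phi_{j+2}(x)|$, the
increment of $\Im f$ is $O(h)$. Otherwise it has the sign of
$-u_{j+2}(x)u_j(x+h)$. On a stretch of length $s$ where $u_j$ and $u_{j+2}$ keep
their signs, the increments of one sign therefore add up to $O(s)$. The net
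increment is $O(s+1)$ by Lemma~\ref{Lmap}(c), so the variation is $O(s+1)$. The
row consists of $O(L)$ such stretches and $O(L)$ edges between them. This proves
the claim.

Put $F=f/L$, with values $y=y_1+iy_2$. Apply Stokes' formula on $Q_L$ to the form
$\max(-2,\min(y_1,2))\,dy_2$. All triangles have the same orientation, so
\begin{equation}\label{area}
\sum_{T}b_T\le C,\qquad
b_T:=\operatorname{area}\bigl(F(T)\cap\{|y|\le2\}\bigr)+hL^{-2},
\end{equation}
where the sum is over the cells of $Q_L$.

\medskip\noindent
2) \emph{A contour on which $f=o(L)$.} Choose $\varepsilon_n\to0$ with
$\varepsilon_n\ge1/L$ and $|F|\le\varepsilon_n$ on the set in (ii). For $|y|\le2$
put
\[
\Lambda=\ln\frac{20}{|y|^2+\varepsilon_n^2}\ge1,\qquad
\sigma=\frac1{\Lambda\sqrt{|y|^2+\varepsilon_n^2}},\qquad
\Omega_0=\frac{y_1dy_2-y_2dy_1}{\Lambda\,(|y|^2+\varepsilon_n^2)} .
\]
Direct calculation gives $|\Omega_0|\le\sigma$ and
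$d\Omega_0\ge\sigma^2dy_1dy_2$. Let $\Omega$ be the product of $\Omega_0$ and a
fixed smooth cutoff which equals $1$ for $|y|\le1/2$ and $0$ for $|y|\ge1$. Then
\begin{equation}\label{dOm}
\int_{F(T)}d\Omega\ge a_T-Cb_T,\qquad
a_T:=\int_{F(T)\cap\{|y|\le2\}}\sigma^2\,dy_1dy_2 .
\end{equation}
By the $\sigma$-length of a curve we mean the integral of $\sigma|dy|$ over its
part in $|y|\le1$. Let $l'_T$ and $l''_T$ be the $\sigma$-lengths of the images
under $F$ of the horizontal and vertical edges belonging to $T$. We claim that
\begin{equation}\label{la}
l_T:=\frac{l'_T+h\,l''_T}{L}\le C\sqrt{a_Tb_T}.
\end{equation}
Parametrize one of the two sides of $T$ linearly as $q(s)$, $0\le s\le1$. Let
$v(s)=\diam T/|q(s)|$, and let $I$ be the set of $s$ for which $|F|\le1$. By
Lemma~\ref{Lmap}(a), this side contributes at most $ChL^{-2}\int_I\sigma v\,ds$
to $l_T$. Move from $q(s)$ towards the opposite vertex by at most the fraction
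$\frac12\min(1,1/v)$ of the way. Then $F$ changes by less than $1/L$, while $|q|$
and $\sigma$ change by bounded factors. Integration over the points so obtained
gives
\[
a_T\ge\frac{h}{CL^2}\int_I\sigma^2\min(v,v^2)\,ds,\qquad
b_T\ge\frac{h}{CL^2}\int_I\bigl(1+\min(v,v^2)\bigr)ds .
\]
Since $v^2\le\min(v,v^2)\,(1+\min(v,v^2))$, the Cauchy--Schwarz inequality proves
\eqref{la}.

Take a function $0\le\psi\le1$ with Lipschitz constant $C/L$, equal to $1$ on
$Q_{2L/3}$ and to $0$ outside $Q_{3L/4}$. Write Stokes' formula for $\Omega$ on
each cell, multiply it by $\psi_T^2:=\psi(x,j)^2$, and add. The bottom edge of a
cell receives a coefficient of size at most $C(\psi_T+1/L)/L$. For the left edge
the bound is $h$ times as large. By \eqref{area}--\eqref{la},
\[
\sum\psi_T^2a_T\le C+C\sum(\psi_T+1/L)\sqrt{a_Tb_T}
\le C+C\Bigl(\sum\psi_T^2a_T\Bigr)^{1/2}.
\]
In the last step we used $a_T\le L^2b_T$, which holds because $\sigma\le L$.
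Hence $\sum\psi_T^2a_T\le C$, and then $\sum\psi_Tl_T\le C$.

So the mean $\sigma$-length of the images of the columns of $Q_{L/2}$ is bounded,
and the same holds for the rows. We can choose two columns through points of the
set in (ii), one on each side, and two rows with $L/4\le\pm j\le L/2$, whose
images have bounded $\sigma$-length. They bound a rectangle $\mathcal R$ with
$Q_{L/4}\subset\mathcal R\subset Q_{L/2}$. The curve $F(\partial\mathcal R)$
meets the disk $|y|\le\varepsilon_n$. The $\sigma$-distance from this disk to any
fixed circle $|y|=\varepsilon<1$ tends to infinity. Therefore
\begin{equation}\label{contour}
\max_{\partial\mathcal R}|f|=o(L).
\end{equation}
By the argument principle the same bound holds on each nondegenerate triangle in
$\mathcal R$. On the remaining triangles $f$ is constant, so the bound holds on
all columns of $\mathcal R$.

\medskip\noindent
3) \emph{Change of frame.} Let $g^\eta$ be the map of $u$ in the frame
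$\phi^\eta$. It omits zero by Lemma~\ref{Lmap}(b). Let $f^\eta=\ln g^\eta-c_n$ be
continuous in $\eta$, with $f^0=f$. At a node, $Z=g^\eta\phi^\eta_j$ is
determined by $\Re Z=u_j$ and $\Re(ZM_j)=u_{j+1}$. It therefore differs from its
value at $\eta=0$ by a factor $1+O(|\eta|)+o(1)$.

We extend this comparison to the horizontal and vertical edges. If the image of
an edge lies on the line of the node $A$, write
$g^\eta\phi^\eta_A=u_A(1+i\sinh s)$ on it. At the two ends of the edge, $s$
differs from its value at $\eta=0$ by $O(|\eta|)+o(1)$. Moreover
$|\frac d{ds}\ln(1+i\sinh s)|=1$. Reparametrize each edge so that $s$ is linear,
and denote the resulting function by $\tilde f^\eta$. It is continuous in $\eta$
and traces the same curves as $f^\eta$. Put $\xi(x,j)=x+\tau j$, so that
$|\xi(z)|\asymp|z|$. By Lemma~\ref{Lframe}, the function
\[
E^\eta(z)=\tilde f^\eta(z)-\tilde f^0(z)+\eta\,\xi(z)
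\]
satisfies, on rows and columns,
\begin{equation}\label{change}
\begin{aligned}
E^\eta(z)&=O(|\eta|+|\eta|^2|z|)+o(1+|z|),\\
E^\eta(z)-E^\eta(z')&=O(|\eta|+|\eta|^2|z-z'|)+o(1+|z-z'|).
\end{aligned}
\end{equation}

Fix a small $\varepsilon>0$, and let $\varepsilon/2\le|\eta|\le2\varepsilon$ and
$n$ be large. By \eqref{contour} and \eqref{change}, the curve
$f^\eta(\partial\mathcal R)$ has the same winding number as
$-\eta\,\xi(\partial\mathcal R)$, namely $-1$, about each point of a disk
$|y|\le\varepsilon L/C$. Thus \emph{almost every point of this disk is covered by
exactly one of the sets $f^\eta(T)$}. This remains true after a sufficiently
small perturbation of the solution $u$.

\medskip\noindent
4) \emph{A Lipschitz bound.} Let $z_0=o(L)$ be a node. Let $z_1$ be any point of
$\mathcal R$ above it in the same column, with $|z_1-z_0|\ge R_0$. Here $R_0$ is
a large integer which does not depend on $\varepsilon$. We claim that
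\[
\eta_1=\frac{\tilde f^0(z_1)-\tilde f^0(z_0)}{\xi(z_1-z_0)}
\quad\text{satisfies}\quad|\eta_1|\ne\varepsilon .
\]
Suppose that $|\eta_1|=\varepsilon$. For $|\eta-\eta_1|\le\varepsilon/2$,
\eqref{change} gives
\[
\left|\frac{\tilde f^\eta(z_1)-\tilde f^\eta(z_0)}{\xi(z_1-z_0)}-(\eta_1-\eta)\right|
\le\frac{C\varepsilon}{R_0}+C\varepsilon^2+o(1)\le\frac\varepsilon2 .
\]
By Brouwer's theorem, $\tilde f^\eta(z_1)=\tilde f^\eta(z_0)$ for one of these
$\eta$. So, in the frame $\phi^\eta$, two distant triangles $T_0,T_1$ of one
column have images $f^\eta(T_0)$ and $f^\eta(T_1)$ with a common point, and this
point is $o(L)$.

The values of a solution of \eqref{E} on one column can be prescribed freely. By
\eqref{defd}, so can the numbers $d$ in that column. Change $d$ slightly for
$T_0$ and $T_1$, so that both are nondegenerate. Then change $d$ for two adjacent
cells between them. By \eqref{sides} the vertical sides for these two cells are
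not parallel, so we can translate $T_1$ relative to $T_0$ by any small vector.
Hence an arbitrarily small perturbation of $u$ makes $f^\eta(T_0)$ and
$f^\eta(T_1)$ overlap in an open set near the common point. This contradicts
step 3 and proves the claim.

When $z_1$ is on the top side of $\mathcal R$, we have $\eta_1=o(1)$ by step 2.
By continuity, $|\eta_1|<\varepsilon$ for all admissible $z_1$. Take
$z_1=(x,j+R_0+1)$, and take $z_0=(x,j)$ and then $z_0=(x,j+1)$. We obtain
$|f(x,j+1)-f(x,j)|\le C\varepsilon$. By Lemma~\ref{Lmap}(a), also
$|f(x+h,j)-f(x,j)|\le Ch\varepsilon$. Since $\varepsilon$ is arbitrary, the
proposition follows.
\end{proof}

\begin{remark}\label{Rlocal}
The proof uses only equation \eqref{E} and Lemmas~\ref{Lframe} and~\ref{Lmap}. It
is therefore also valid for the equation $u_{j+1}=Du_j$, with $a=0$, with any
scale $L\to\infty$, and with any $\gamma$ such that $\Im\gamma>0$ (and
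$\Im\gamma<\pi$ if $h=1$).
\end{remark}

\section{Local asymptotics from the zero distribution}\label{S3}

We apply Proposition~\ref{Prigid} in three ways.

1) We check its hypotheses for $P_n$ and for the combinations of $P_{n-1}$ and
$P_{n-2}$. This gives the cosine asymptotics.

2) We use these combinations as a frame for the kernel, whose array solves
\eqref{E} with a point source.

3) We apply the proposition away from the row $j=0$ and obtain a differential
equation, which gives the analyticity of the density.

\begin{lemma}\label{Lwave}
For each $n$ let $p$ be either $P_n$ or a nonzero real combination of $P_{n-1}$
and $P_{n-2}$. Its upper and lower arrays together form a solution $u$ which has
no critical nodes and satisfies the hypotheses of Proposition~\ref{Prigid}. In
particular, with $g_n=g(0,0)\ne0$,
\begin{equation}\label{wave}
u_j(x)=\Re\bigl(g_ne^{\gamma x}\mu^j\bigr)+o(|g_n|)
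\end{equation}
uniformly on bounded sets of nodes.
\end{lemma}

\begin{proof}
For $m=n$ or $m=n-2$ we have $p\perp\Ee_m$ and
$m\le S^-(p)\le S^+(p)\le\deg p\le m+1$. By Lemma~\ref{Lsign} there are no
critical nodes. It also follows that all zeros of $p$ are real. On any interval
their number differs by $O(1)$ from the number of sign changes on the lattice of
$p$, or of any sufficiently small perturbation of $p$.

In the same way, all nonzero real combinations of $P_m$ and $P_{m-1}$ have only
real zeros. Hence $P_m/P_{m-1}$ maps $\HH$ into $\HH$ or into $-\HH$. The same
holds for $p/P_{n-2}$ when $p$ is a combination of $P_{n-1}$ and $P_{n-2}$,
unless this ratio is constant. By the Schwarz--Pick lemma, the logarithmic
derivative of such a function at $\zeta$ is at most $1/\Im\zeta$ in modulus. So
\eqref{scale} holds for $p$.

Let $y_k$ be the zeros of $p$. The imaginary part of \eqref{scale} shows that
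$L^{-1}\sum\delta_{y_k/L}\to\rho\,dt$ vaguely and that
$\sum(L^2+y_k^2)^{-1}=O(1/L)$. We have $\ln\phi_0(x)=\gamma x+o(L)$. Therefore
Lemma~\ref{Lmap}(c), applied after a small perturbation if $p$ vanishes at a
node, gives (i) with $\Im c_n=\arg g(0,0)$.

Put $\Re c_n=\ln|p(iL)|-\theta L$. If $Y/L\to0$ slowly enough, integration of
\eqref{scale} gives
\[
\ln|p(x+iY)|=\Re c_n+\kappa x+o(L),\qquad|x|\le2L .
\]
Since $|p(x+iy)|$ increases with $|y|$, this bounds $p$ from above near the real
axis, and Cauchy's estimate bounds $u_1$. Thus $\Re f(x,0)\le o(L)$ for
$|x|\le L$.

For the lower bound, let $G$ be the set of lattice points of $[-L,L]$ at distance
at least $h/4$ from all zeros. Each zero excludes at most one point. So $G$
contains a fraction at least $1-h\rho-o(1)$ of the lattice points of each
interval in (ii), and this fraction stays away from zero. Moreover
\[
h\sum_{x\in G}\ln\frac{|p(x+iY)|}{|p(x)|}
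=\frac h2\sum_k\sum_{x\in G}\ln\Bigl(1+\frac{Y^2}{(x-y_k)^2}\Bigr)=o(L^2).
\]
Indeed, each of the $O(L)$ zeros in $[-2L,2L]$ contributes $O(Y)$, by comparison
with an integral. Each other zero contributes $O(LY^2/y_k^2)$. Hence
$\ln|p(x)|\ge\Re c_n+\kappa x-o(L)$ on all but a fraction $o(1)$ of $G$. Since
$|g\phi_0|\ge|p|$, (ii) follows.
\end{proof}

\subsection{Asymptotics for the polynomials and their zeros}

\begin{theorem}\label{T1}
Assume {\rm(A)--(C)}. Let $t_0\in\Sigma$, $\kappa=\kappa(t_0)$, $\rho=\rho(t_0)$,
and let $x_n\in X$ satisfy $x_n/n\to t_0$. There are $C_n>0$ and
$\varphi_n\in\RR$ such that
\[
P_{\vec n}(x_n+\zeta)=C_ne^{\kappa\zeta}\bigl(\cos(\pi\rho\zeta+\varphi_n)+o(1)\bigr)
\]
uniformly for $\zeta$ in compact subsets of $\CC$. In particular, the distance
between consecutive zeros near $x_n$ tends to $1/\rho$.
\end{theorem}

\begin{proof}
Let $p=P_n/|g_n|$ and $\varphi_n=\arg g_n$. It suffices to treat subsequences
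along which $\varphi_n\to\varphi$. By \eqref{wave},
$p(x)=e^{\kappa x}\cos(\theta x+\varphi)+o(1)$ on bounded parts of the lattice.
By Lemma~\ref{Lmap}(c), a fixed interval of length $s$ contains $\rho s+O(1)$
zeros for large $n$, where the $O(1)$ does not depend on the interval.

We show that the polynomials $p$ form a normal family. Take a large $R$ and write
$p=p_0p_1$, where $p_0$ is monic and has the zeros of $p$ in $[-R,R]$. Along a
subsequence $p_0$ converges. The function $\ln|p_1|$ is concave on $[-R,R]$. It
is bounded below at a lattice point near each end, chosen so that the cosine is
not small. It is bounded above at a lattice point of $[-R/2,R/2]$ where $p_0$
stays away from zero; such a point exists because $h\rho$ stays below $1$. So
$\ln|p_1|$ is bounded on $[-1,1]$. This bounds $p_1(0)$, $p_1'(0)/p_1(0)$ and
\[
\sum_{|y_k|>R}y_k^{-2}\le2\ln|p_1(0)|-\ln|p_1(1)p_1(-1)|,
\]
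and normality follows.

Let $H$ be a limit of $e^{-\kappa\zeta}p(\zeta)$. In the continuous case $H$
equals $\cos(\theta\zeta+\varphi)$ on $\RR$, and hence everywhere. In the
discrete case the equality holds on $\ZZ$. As a limit of polynomials with real
zeros, $H$ belongs to the Laguerre--P\'olya class. In view of the count of zeros,
\[
H(\zeta)=e^{-b_2\zeta^2+b_1\zeta}\,\Pi(\zeta),\qquad b_2\ge0,\quad b_1\in\RR,
\]
where the principal value product $\Pi$ satisfies
$\ln|\Pi(\zeta)|\le\theta|\Im\zeta|+o(|\zeta|)$; see \cite{Le}. On $\ZZ$ the
cosine does not tend to zero in either direction, so $b_2=b_1=0$. Thus $H$ has
exponential type at most $\theta<\pi$. By Carlson's theorem
$H(\zeta)=\cos(\theta\zeta+\varphi)$. The assertion about zeros follows from
Hurwitz's theorem.
\end{proof}

\subsection{Asymptotics for the Christoffel--Darboux kernel}

\begin{theorem}\label{T2}
Under the assumptions of Theorem~\ref{T1},
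\[
\lim_{n\to\infty}K_{\vec n}(x_n+x,x_n+y)
=e^{\kappa(x-y)}\,\frac{\sin\pi\rho(x-y)}{\pi(x-y)} .
\]
This holds for all $x,y\in\ZZ$ in the discrete case, and locally uniformly for
$x,y\in\RR$ in the continuous case. Hence all correlation functions of the
ensemble near $x_n$ converge to those of the discrete, respectively continuous,
sine process of density $\rho$.
\end{theorem}

\begin{proof}
Since the sequence $x_n$ is arbitrary, we may take $y=0$. Let
$p=K_{\vec n}(\cdot,0)$ and $v=p-h^{-1}\mathbf 1_{\{0\}}$. By \eqref{repro}, $v$
is orthogonal to $\Ee_n$. It is nonzero because $X$ has more than $n$ points. The
functions $p$ and $v$ differ at one point, and $\deg p\le n-1$. Therefore
\[
n\le S^-(v)\le S^+(v)\le n+1,\qquad S^-(p)\ge n-2 .
\]
By Lemma~\ref{Lsign}, neither the upper array of $p$ nor the lower array of $v$
has a critical node. Let $u$ be the first array for $j\ge0$ and the second for
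$j<0$.

\medskip\noindent
1) \emph{A bound for $u$.} By Lemma~\ref{Lwave}, the map which sends a real
combination of $P_{n-1}$ and $P_{n-2}$ to its number $g_n$ is an $\RR$-linear
bijection onto $\CC$. Let $p_c$ be the combination sent to $c$. Its array has the
form $\Re(c\Phi)$, where $\Phi$ solves \eqref{E} and
$\Phi_j(x)=e^{\gamma x}\mu^j+o(1)$ on bounded sets. So $\Phi$ is a frame on each
fixed square when $n$ is large.

Use this frame to define the map $g$ of the upper array of $p$ above the row
$j=0$. Below that row use the lower array of $v$, continued to $j=1$ by
\eqref{E}. The two maps agree on the row $j=0$ outside $(-2h,h)$. Replacing $p,v$
by $p-p_c$, $v-p_c$ replaces $g$ by $g-c$.

For an integer $R\ge3$, let $\nu_R(c)$ be the number of triangles from $Q_R$
which contain $c$. Apply the argument principle to the two halves of $Q_R$, and
Lemma~\ref{Lmap}(c) to their common side. For almost every $c$ we get
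\begin{equation}\label{count}
\nu_R(c)=k(c)-\operatorname{wind}\bigl(g(\partial Q_R),c\bigr),\qquad
k(c)=\frac{S^-(v-p_c)-S^-(p-p_c)}2\in\ZZ .
\end{equation}
These triangles correspond to strictly critical nodes of the modified arrays. We
have $v-p_c\perp\Ee_{n-2}$ and $n-4\le\deg(p-p_c)\le n-1$. Adding the two
inequalities of Lemma~\ref{Lsign} gives $2\nu_R(c)\le2k(c)+1$, that is,
$\nu_R(c)\le k(c)$.

Let $s_n=1+\max_{\partial Q_3}|g|$. For almost every $c$ with $|c|>s_n$,
\eqref{count} gives $\nu_3(c)=k(c)$, and hence $\nu_R(c)=\nu_3(c)$. So the
nondegenerate triangles from $Q_R\setminus Q_3$ lie in the disk of radius $s_n$.
The other triangles are points, and all are connected through vertices to
$\partial Q_3$. Thus $|g|\le s_n$ on every fixed bounded set outside $Q_3$, for
large $n$. Inside $Q_3$ we solve \eqref{E} row by row, starting from the top and
left sides. The source adds only a bounded jump to the row $j=-1$. Consequently
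\begin{equation}\label{bound}
|u_j(x)|\le Cs_n\,e^{\kappa x}|\mu|^j
\end{equation}
on every fixed square for large $n$, with $C$ independent of the square.

\medskip\noindent
2) \emph{Passage to the limit.} When $h\to0$, \eqref{E} and \eqref{bound} show
that the rows of $u/s_n$ are locally equicontinuous, apart from the jump just
mentioned. So in both cases we may assume that $1/s_n\to\alpha\ge0$ and
$e^{-\kappa x}u_j/s_n\to U_j$. Writing $\mu$ also for its limit, we have
$|U_j|\le C|\mu|^j$. In terms of Fourier transforms in $x$, \eqref{E} becomes
\[
\chi\,\widehat U_j=\widehat U_{j+1}-\alpha\,\mathbf 1_{\{j=-1\}} .
\]
Here $\chi(s)=e^{a+\kappa+is}-1$ on $\RR/2\pi\ZZ$ in the discrete case, and
$\chi(s)=a+\kappa+is$ on $\RR$ in the continuous case. The function $|\chi|$ is
even and strictly increasing in $|s|$ (for $|s|\le\pi$ in the discrete case), and
$\chi(\theta)=\mu$. A solution with $\alpha=1$ is
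\[
G_j(x)=\frac1{2\pi}\int_{|s|<\theta}\chi^je^{isx}ds\quad(j\ge0),\qquad
G_j(x)=-\frac1{2\pi}\int_{|s|>\theta}\chi^je^{isx}ds\quad(j<0).
\]
By dominated convergence and the Riemann--Lebesgue lemma, $|\mu|^{-j}G_j(x)$ is
bounded and tends to zero as $|x|+|j|\to\infty$. (For $j=-1$ in the continuous
case the integral is improper. Subtracting $1/(is)$ from $1/\chi$ reduces it to
the sine integral.)

The difference $H=U-\alpha G$ satisfies $\widehat H_{j+k}=\chi^k\widehat H_j$ and
$|H_j|\le C|\mu|^j$. If a smooth test function has compact support in
$|s|>\theta$, its product with $(\mu/\chi)^k$ tends to zero with all derivatives
as $k\to\infty$. The same holds in $|s|<\theta$ for $(\chi/\mu)^k$. Hence
$\widehat H_j$ is supported at $\pm\theta$. As $H_j$ is real and bounded,
\[
U_j(x)=\alpha G_j(x)+\Re\bigl(c_*e^{i\theta x}\mu^j\bigr)
\]
for some $c_*\in\CC$.

\medskip\noindent
3) \emph{Identification of the limit.} Suppose that $c_*\ne0$. For a large $R$
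and then a large $n$ we have $|g/s_n-c_*|<|c_*|/2$ on $\partial Q_R$. For all
sufficiently small $c$ the winding number in \eqref{count} is then zero, while
\[
S^-(v-p_c)\ge n>S^-(p-p_c).
\]
So $\nu_R(c)\ge1$ for almost every small $c$, and some triangle contains $0$.
This is impossible, since there are no critical nodes. Hence $c_*=0$.

If $\alpha$ were zero we would have $U=0$, although
$\max_{\partial Q_3}|g|/s_n\to1$. So $\alpha>0$, and $e^{-\kappa x}p(x)$ tends to
$G_0(x)=\sin(\theta x)/(\pi x)$. This limit does not depend on the subsequence.
The factor $e^{\kappa(x-y)}$ cancels in the correlation functions.
\end{proof}

\subsection{Analyticity of the density in the equilibrium zone}\label{S33}

\begin{theorem}\label{T3}
Assume {\rm(A)--(C)}. Then $\Sigma$ is open, and on $\Sigma$ the measure
$\lambda$ has the real analytic density $\rho$. The asymptotics of
Theorems~\ref{T1} and~\ref{T2}, with $t_0=x_n/n$, are uniform for $x_n/n$ in
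compact subsets of $\Sigma$. In the discrete case the density of $\lambda$ is $0$
or $1$ almost everywhere on $J\setminus\Sigma$.
\end{theorem}

\begin{proof}
Let $u$ be the array of $P_n$. Define $Z(x,j)$ by $\Re Z=u_j(x)$ and
$\Re(\mu Z)=u_{j+1}(x)$, so that $Z=g\phi\,(1+o(1))$ on $Q_{2L}$. Fix a small
$\varepsilon>0$. There is $\ell>0$ such that, for large $n$ and all nodes
$z\in Q_{\ell n}$ and $(x',j')\in Q_1$,
\[
\bigl|\ln Z(z+(x',j'))-\ln Z(z)-\gamma x'-j'\ln\mu\bigr|\le\varepsilon
\]
for a suitable branch of $\ln Z$. Otherwise this would fail at some nodes
$z_n=o(n)$. We could then choose $L$ with $z_n=o(L)$, and contradict
Lemma~\ref{Lwave} and Proposition~\ref{Prigid}.

Along a subsequence, $n^{-1}\bigl(\ln Z(nt,ns)-\ln Z(0,0)\bigr)$ therefore
converges uniformly near the origin to a Lipschitz function $\Psi(t,s)$ with
$|\Psi_t-\gamma|\le\varepsilon$. On the rows $j\ge0$ we have exactly $Z=g\phi$
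for the frame $\phi=e^{\gamma x}\mu^j$. So Lemma~\ref{Lmap}(c) shows that, near
$t_0$, the measure $\lambda$ has the density
\begin{equation}\label{dens}
\frac{d\lambda}{dt}(t_0+t)=\frac1\pi\Im\Psi_t(t,0).
\end{equation}

Let $m(Y)=e^Y-1$ in the discrete case and $m(Y)=Y$ in the continuous case. Put
\[
\widetilde\Psi=\Psi+at\quad(s>0),\qquad
\widetilde\Psi=\Psi-V(t_0+t)\quad(s<0).
\]
In each half this is the corresponding limit for $\omega_jZ$, up to a constant.
We claim that
\begin{equation}\label{HJ}
\widetilde\Psi_s=\ln m(Y),\qquad Y:=\widetilde\Psi_t,
\end{equation}
at each point of differentiability with $s\ne0$. Near the corresponding node the
array $\omega_ju_j$ solves the equation of Remark~\ref{Rlocal} and has no
critical nodes. Take the frame $e^{Yx}\bigl((e^{hY}-1)/h\bigr)^j$, with $Y$
evaluated at the point. Measure $(x,j)$ from that node. On every scale $L'$ such
that $L'/n\to0$ slowly enough, the logarithm of the map is
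\[
\text{const}+j\bigl(\widetilde\Psi_s-\ln m(Y)\bigr)+o(L').
\]
Thus (i) and (ii) hold on each such scale. Proposition~\ref{Prigid}, used on a
scale much larger than $L'$, shows that this logarithm changes by $o(L')$ on
$Q_{L'}$. This proves \eqref{HJ}.

Let $\tau(Y)=m'(Y)/m(Y)$. It is within $O(\varepsilon)$ of the nonreal number
$\tau_0=\lim\tau$. By \eqref{HJ}, in each half the difference quotients of
$\widetilde\Psi$ in $t$ solve equations $q_s=\tilde\tau q_t$ with
$\tilde\tau=\tau_0+O(\varepsilon)$. So they are bounded and uniformly
quasiregular in the variable $t+\tau_0s$. Hence their limit $Y$ is quasiregular
and locally H\"older continuous, and $Y_s=\tau(Y)Y_t$. Since
$|Y-a-\gamma|\le C\varepsilon$ near the origin, the interior Schauder estimates
for the Beltrami equation give $|\nabla Y|\le C\varepsilon/|s|$ there. For these
standard facts see \cite{AIM}.

Now put $\zeta(t,s)=t+s\,\tau(Y)$. This map is continuous across $s=0$, and its
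gradient is within $O(\varepsilon)$ of that of $t+\tau_0s$. It is therefore
bi-Lipschitz near the origin, and it sends the two halves to opposite sides of
the real axis. It also satisfies $\zeta_s=\tau(Y)\zeta_t$. Hence, for $\pm s>0$,
we have $Y=H_\pm(\zeta)$ with $H_\pm$ bounded and holomorphic in a half disk.

As $s\to\pm0$, the functions $\Psi_t(\cdot,s)$ converge weakly to
$\Psi_t(\cdot,0)$, and $\zeta(t,s)\to t$ nontangentially. So the boundary values
satisfy
\[
\Psi_t(t,0)=H_+(t)-a=H_-(t)+V'(t_0+t)\qquad\text{for almost every small }t .
\]
By Morera's theorem, $\Psi_t(\cdot,0)$ is analytic near $0$. By \eqref{dens},
$\lambda$ has an analytic density near $t_0$. Then $\widehat\lambda$ extends
analytically from $\HH$ across a neighborhood of $t_0$, so all nearby points
belong to $\Sigma$, and $\kappa,\rho$ are continuous there.

The uniformity follows, because Theorems~\ref{T1} and~\ref{T2} allow any sequence
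$x_n/n\to t_0$. The last assertion follows from $\lambda\le dt$ and Fatou's
theorem.
\end{proof}

\section{Conclusions and future directions}

Under (A)--(C), the local behavior of an AT system in its equilibrium zone is the
same as for a single weight. The weights $w_2,\dots,w_r$ and the multi-index
affect the limiting kernel only through the boundary value $\kappa-i\pi\rho$ of
$\widehat\lambda$. Thus a result on weak asymptotics for such a system, for
example those of \cite{AA}, yields at once the spacing of the zeros, the cosine
asymptotics and the sine kernel.

The method does not identify $\lambda$, the amplitude $C_n$ or the phase
$\varphi_n$, all of which depend on the whole system. It also says nothing about
the end points of $\Sigma$, where the triangles of Lemma~\ref{Lmap} degenerate.
It would be interesting to know which limits can occur at those points, and
whether finite smoothness of $w_1$ can replace analyticity in Theorems~\ref{T1}
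and~\ref{T2}.

\end{document}
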